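\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Xs}{\mathcal{X}_{\rm sym}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\title{Existence of multi-coated inclusions of arbitrary shape exactly neutral to multiple fields in all dimensions}
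\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An inclusion is neutral to a background field if the field outside it is the same as in its absence. With one shell, neutrality to all uniform fields is a rigid property, and for cores of general shape one usually settles for cancelling finitely many terms of the far field. We prove that finitely many shells can cancel the whole perturbation. In three dimensions every core, whatever its shape and conductivity, becomes exactly neutral to all uniform fields when coated by eight suitable homogeneous isotropic layers. In $\R^d$, $2d+2$ layers suffice. The interfaces are perfectly bonded, real analytic and strictly convex. With more layers the same holds for any finite family of harmonic background fields, and the coating fits in any ball containing the closure of the core. The proof applies the implicit function theorem at a nest of slightly eccentric spheres, in a Banach algebra in which moving an interface costs no analyticity.
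\end{abstract}

\section{Introduction}

Consider a bounded open set $D\subset\R^d$, $d\ge2$, whose conductivity $\sigma_c$ is a measurable symmetric matrix function, bounded and uniformly positive definite. We call $(D,\sigma_c)$ a \emph{core}. Nothing is assumed about the regularity or the topology of $D$. A \emph{coating with $L$ layers} consists of bounded domains
$$
D=\Omega_0\Subset\Omega_1\Subset\dots\Subset\Omega_L
$$
and of constants $\sigma_1,\dots,\sigma_L\in(0,\infty)$. The surrounding matrix has conductivity $\sigma_{L+1}=1$, so that
\beq\label{sigma}
\sigma=\sigma_c\chi(D)+\sum_{i=1}^L\sigma_i\chi(\Omega_i\setminus\Omega_{i-1})+\sigma_{L+1}\chi(\R^d\setminus\Omega_L).
\eeq
For a harmonic function $H$ on $\R^d$, let $u_H$ solve
\beq\label{main}
\begin{cases}
\nabla\cdot\sigma\nabla u_H=0 &\text{in }\R^d,\\
u_H(x)-H(x)=O(|x|^{1-d}) &\text{as }|x|\to\infty.
\end{cases}
\eeq
The coated inclusion is \emph{neutral} to $H$ if
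\beq\label{neutral}
u_H\equiv H\quad\text{in }\R^d\setminus\Omega_L.
\eeq
Uniform fields correspond to linear $H$.

The classical example is the coated sphere of Hashin and Shtrikman \cite{HS}. It is neutral to all uniform fields, and it underlies the exactly solvable assemblages of the theory of composites \cite{mbook}. The example is rigid. For a homogeneous isotropic core with one shell, neutrality to all uniform fields forces concentric disks in the plane \cite{KL,MS}. In space it forces concentric balls, at least when the core conducts better than the shell \cite{KLS}. Other planar shapes appear if one asks for a single field only \cite{JM,MS}, or allows an anisotropic shell \cite{LM}. Imperfect bonding of high-conductivity type leads only to ellipsoids \cite{EFJKLS}.

For this reason Kang, Li and Sakaguchi \cite{KLiS2} replaced \eqref{neutral} by \emph{weak neutrality}, which asks only that the dipole term of $u_H-H$ vanish for linear $H$. They proved, by an implicit function theorem, that a small perturbation of a disk has a weakly neutral coating, and later did the same for a ball \cite{KLiS3}; see \cite{JKLS} for a survey. With several layers one can cancel more multipole coefficients, that is, more generalized polarization tensors (GPTs). This was introduced for concentric layers in \cite{AKLL}, where it enhances near-cloaking, and the existence of such radial structures was proved in \cite{SD}. Eccentric circular layers around a circular core are studied in \cite{WS}. Most recently, Deng, Liu and Tao \cite{DLT} cancelled finite blocks of GPTs for planar multilayers which have a cyclic symmetry or are close to radial ones. For non-radial cores, all of these results impose finitely many scalar equations, whereas \eqref{neutral} consists of infinitely many. We return to the question for which weak neutrality was the substitute.

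\begin{itemize}
\item[] {\bf Neutral multi-coating problem}. {\it Can an arbitrary core be made exactly neutral to all uniform fields by finitely many homogeneous isotropic layers of finite positive conductivity?}
\end{itemize}

The restriction on the conductivities matters, since a perfectly conducting or insulating layer would simply erase the core. The answer is affirmative in every dimension, and it is not limited to uniform fields. We write $B_r=\{|x|<r\}$.

\begin{thm}\label{thm1}
Let $d\ge2$ and $n\ge1$. There is an integer $L=L(d,n)$, with
$$
L(d,1)=2d+2,
$$
for which the following holds. Given $\epsilon\in(0,1)$, there are constants $\sigma_1,\dots,\sigma_L\in(1-\epsilon,1+\epsilon)$ and $\Lambda>1$ such that every core contained in a ball $B_r$ has a coating in $B_{\Lambda r}$, with these conductivities, which is neutral to all harmonic polynomials of degree at most $n$. The interfaces $\p\Omega_1,\dots,\p\Omega_L$ are real analytic and strictly convex.
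\end{thm}

Thus eight layers make any three-dimensional core exactly neutral to all uniform fields. The materials are chosen once and for all, and only the shapes of the interfaces depend on the core. In terms of contracted GPTs, every entry with one index of degree at most $n$ vanishes, however large the other index is.

The coating in Theorem \ref{thm1} is large compared with the core. If high contrasts and more layers are allowed, this can be avoided, and the fields need not be polynomials.

\begin{thm}\label{thm2}
Let $(D,\sigma_c)$ be a core, let $B$ be an open ball containing $\overline D$, and let $H_1,\dots,H_M$ be harmonic in $\R^d$. There is a coating contained in $B$, with finitely many layers and with real analytic, strictly convex interfaces, which is neutral to $H_1,\dots,H_M$.
\end{thm}

Small inclusions can likewise be hidden from any finite set of boundary measurements.

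\begin{thm}\label{thm3}
Let $U$ be a bounded Lipschitz domain, $x_0\in U$, and $h_1,\dots,h_M\in H^{1/2}(\p U)$. There are $L$ and $r>0$ such that every core contained in $\{|x-x_0|<r\}$ has a coating in $U$ with $L$ layers for which the boundary voltages $h_1,\dots,h_M$ produce exactly the same boundary currents as in the homogeneous body.
\end{thm}

We do not claim that the numbers of layers are optimal.

As in \cite{KLiS2}, we perturb a neutral structure and solve for the shapes of the interfaces. (Finitely many conditions of invisibility are also treated by perturbation in \cite{CHS}.) Passing to infinitely many equations raises two difficulties.

The first is a loss of analyticity. The field to be cancelled is singular deep inside the coating, so the interfaces must be analytic. In the usual parametrization by radial graphs, moving an interface moves the singularities of its potential, and no fixed space of analytic functions is preserved. We describe an interface instead by an equation $|x-a|=R+F(x)$, where $F$ is itself harmonic outside the unit ball. The multipole coefficients of a layer potential are then residues in the complexified radial variable. In a weighted Fourier algebra they obey estimates with no loss.

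The second difficulty is that for $d\ge3$ the linearized problem at concentric spheres has an infinite-dimensional cokernel, for any number of layers (Remark \ref{rem:concentric}). We therefore nest several neutral blocks of concentric spheres, with slightly different centers. Deforming a block centered at $a$ can change the GPTs, viewed as a bilinear form in two harmonic polynomials, by any form of the type
\beq\label{hub0}
(H,v)\mapsto\int_{|x|=1}\mu\,(H-H(a))(v-v(a)).
\eeq
If the centers are interpolation nodes for the background fields, sums of such forms give everything that reciprocity allows.

Section \ref{sec:prelim} introduces the function spaces. Section \ref{sec:integral} shows that the integral equations depend analytically on the interfaces. Section \ref{sec:block} studies the derivative for one block, and Section \ref{sec:proof} contains the proofs of the theorems.

\section{Preliminary: layer potentials and spaces of harmonic functions}\label{sec:prelim}

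Let $S$ be the unit sphere, $\omega_d$ its area, and $d\theta$ its normalized measure. Let $\cY_l$ be the space of real spherical harmonics of degree $l$. Its dimension $d_l$ grows at most polynomially, and its reproducing kernel $Z_l$ satisfies $\|Z_l(\theta,\cdot)\|_2^2=d_l$. Put $\lambda_l=l(l+d-2)$. We write $f_l$ for the component of a function $f$ in $\cY_l$. If $Y\in\cY_k$, $Y'\in\cY_m$ and $k\le m$, then $(YY')_l=0$ unless
\beq\label{CG}
l=k+m-2p,\qquad p\in\{0,\dots,k\}.
\eeq

Let $G$ be the fundamental solution of $\Delta$. For $|x|>|y|$,
\beq\label{Gexp}
G(x-y)=G(x)-\frac1{\omega_d}\sum_{l\ge1}\frac{|y|^l|x|^{2-d-l}}{2l+d-2}Z_l\Big(\frac x{|x|},\frac y{|y|}\Big).
\eeq
The single layer potential $\cS_\Gamma[\varphi](x)=\int_\Gamma G(x-y)\varphi(y)\,dS(y)$ on a smooth closed hypersurface is continuous. It satisfies $\p_\nu\cS_\Gamma[\varphi]|_+-\p_\nu\cS_\Gamma[\varphi]|_-=\varphi$, where $+$ is the outer side; see \cite{AK}.

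Let $A$ be the space of functions on $S$ with
$$
\|f\|_A=\sum_{l\ge0}\sqrt{d_l}\,\|f_l\|_2<\infty .
$$
This is Eymard's Fourier algebra \cite{Ey}, restricted to functions on the sphere. We recall why it is an algebra.

\begin{lem}\label{lem:alg}
$\|f\|_\infty\le\|f\|_A$ and $\|fg\|_A\le\|f\|_A\|g\|_A$.
\end{lem}

\begin{proof}
The first inequality follows from the reproducing property. For the second it is enough to take $f\in\cY_k$ and $g\in\cY_m$. Then $f(\theta)g(\theta)$ is the inner product of $f\otimes g$ with $e(\theta)=Z_k(\theta,\cdot)\otimes Z_m(\theta,\cdot)$. Split $\cY_k\otimes\cY_m$ orthogonally into irreducible $O(d)$-modules $V_j$, and let $v_j$ and $e_j(\theta)$ be the components of these two vectors. The norm $\|e_j\|$ does not depend on $\theta$. If it is nonzero, $v\mapsto(v,e_j(\cdot))$ is an equivariant isomorphism of $V_j$ onto some $\cY_l$. By Schur's lemma it is a multiple of an isometry, and its Hilbert--Schmidt norm is $\|e_j\|$. Hence $\|(v_j,e_j(\cdot))\|_A=\|v_j\|\|e_j\|$. Summing over $j$ and using the Cauchy--Schwarz inequality gives $\|fg\|_A\le\|f\|_2\|g\|_2\sqrt{d_kd_m}$.
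\end{proof}

Write $x=r\theta$. We use the following Banach spaces of outgoing and incoming harmonic functions, where $s\ge1$:
\begin{align*}
E&=\Big\{F=\sum_{l\ge0}r^{2-d-l}F_l(\theta):\ \|F\|_E=\sum_l(l+1)\|F_l\|_A<\infty\Big\},\qquad E_0=\{F\in E:F_0=0\},\\
I_s&=\Big\{z=\sum_{l\ge1}r^lz_l(\theta):\ \|z\|_{I_s}=\sum_l l\,s^{2l}\|z_l\|_A<\infty\Big\}.
\end{align*}
Elements of $E$ are harmonic for $|x|>1$, and those of $I_s$ for $|x|<s^2$. Incoming fields are always understood modulo constants.

Now replace $r$ by a complex variable $\zeta$. For $s\ge1$ let $\cA_s$ be the space of series
$$
f=\sum_{k\in\mathbb Z}\sum_{l\ge0}\zeta^kf_{k,l}(\theta),\qquad f_{k,l}\in\cY_l,\qquad \|f\|_s=\sum_{k,l}s^{k+l}\|f_{k,l}\|_A<\infty .
$$
By Lemma \ref{lem:alg} and \eqref{CG}, $\cA_s$ is a Banach algebra of continuous functions on $\{|\zeta|=s\}\times S$, and $\|f\|_\infty\le\|f\|_s$. For $Y\in\cY_l$ we have
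$$
\p_j(r^kY)=r^{k-1}\Big(k\theta_jY+\sum_i\theta_i(x_i\p_j-x_j\p_i)Y\Big).
$$
The rotation fields preserve $\cY_l$ and have norm at most $\sqrt{\lambda_l}$ there, and $\|\theta_j/\zeta\|_s=1$. Therefore
\beq\label{grad0}
\|\nabla(r^kY)\|_s\le C(|k|+l)s^{k+l}\|Y\|_A
\eeq
with $C=C(d)$. It follows that
\beq\label{grad}
\|F\|_s+\|\nabla F\|_s\le C\|F\|_E\quad(s\ge1),\qquad
\|\nabla z\|_{s'}\le C\|z\|_{I_s}\quad(1\le s'\le s).
\eeq
The reason for the weight $s^{k+l}$ is that the weight of an outgoing mode does not depend on $l$, on any circle $|\zeta|=s$.

For $w\in E_0$ and $v$ harmonic in a ball containing $\overline{B_1}$, put
\beq\label{pair}
\la w,v\ra=\int_\Sigma(v\,\p_\nu w-w\,\p_\nu v)\,dS=-\omega_d\sum_{l\ge1}(2l+d-2)\int_Sw_l\,v\,d\theta .
\eeq
Here $\Sigma$ is any sphere in that ball which encloses $\overline{B_1}$. Thus $\la w,v\ra=\int_S\mu v\,d\theta$, and
\beq\label{iso}
w\mapsto\mu\ \text{ is an isomorphism of $E_0$ onto the elements of $A$ with mean zero.}
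\eeq
For $|a|<1$, the evaluation $v\mapsto v(a)$ is also given by an element of $A$, namely the Poisson kernel $\sum_l|a|^lZ_l(a/|a|,\cdot)$.

Suppose that a core lies in $B_\delta$, $\delta<1$, and is surrounded by a medium of constant scalar conductivity. For $z\in I_1$ there is a unique solution of the form $z+w$ with $w=O(|x|^{1-d})$. We call $\cT_0:z\mapsto w$ the \emph{scattering operator} of the core.

\begin{lem}\label{lem:core}
There is $C=C(d)$ such that
\beq\label{entries}
\|(\cT_0(r^kY))_l\|_2\le C\sqrt k\,\delta^{k+l}\|Y\|_2,\qquad Y\in\cY_k,\quad k,l\ge1 .
\eeq
In particular, $\cT_0:I_1\to E_0$ is bounded, and its norm tends to $0$ with $\delta$, uniformly in the core. For fixed $\delta$, a sequence of such operators tends to $0$ in norm if each entry in \eqref{entries} tends to $0$.
\end{lem}

\begin{proof}
Let $u=r^kY+w$, $\tilde z=\delta^kY$ and $\tilde w_l=\delta^{2-d-l}w_l$. The energy in $B_\delta$ is nonnegative, so $\int_{\p B_\delta}u\,\p_ru|_+\,dS\ge0$. This gives
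$$
\sum_l(l+d-2)\|\tilde w_l\|_2^2\le k\|\tilde z\|_2^2+(d-2)\|\tilde z\|_2\|\tilde w_k\|_2,
$$
and \eqref{entries} follows. The other statements follow by summation.
\end{proof}

We also need to work with spheres whose center is not the origin. For $F\in E$ and $|x-a|>1+|a|$, write
$$
F(x)=\sum_{l\ge0}|x-a|^{2-d-l}F^a_l\Big(\frac{x-a}{|x-a|}\Big),\qquad F_l^a\in\cY_l .
$$
Translations are not bounded on $E$, but holomorphic multipliers of the coefficients $F^a_l$ are.

\begin{lem}\label{lem:mult}
There is $a_*=a_*(d)\in(0,1)$ such that the following holds for $|a|\le a_*$. Let $\xi(0),\xi(1),\dots$ be real numbers which, from some index on, are the values of a bounded holomorphic function on a right half-plane. Then there is a bounded operator $\xi_a$ on $E$ with $(\xi_aF)^a_l=\xi(l)F^a_l$ for all $l$. Moreover, $|x-a|^{2-d}\in E$.
\end{lem}

\begin{proof}
Let $\p=a\cdot\nabla$ and $(b)_j=b(b+1)\cdots(b+j-1)$. The operator $\p$ maps outgoing modes of degree $l$ to outgoing modes of degree $l+1$. By \eqref{grad0}, a mode $F$ of degree $l$ satisfies
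\beq\label{dj}
\|\p^jF\|_E\le(C_0|a|)^j(l+1)_j\|F\|_E
\eeq
with $C_0=C_0(d)\ge1$. Take $a_*=1/(4C_0)$. Taylor's formula and \eqref{dj} give $|x-a|^{2-d}\in E$.

The expansion of the mode $F$ about $a$ is $\sum_j(\p^jF)(x-a)/j!$. Multiply the $j$-th term by $\xi(l+j)$ and expand again about $0$, for $|x|$ large. This gives
\beq\label{xia}
\xi_aF=\sum_{j\ge0}\frac{\xi^{[j]}(l)}{j!}\,\p^jF,\qquad
\xi^{[j]}(l)=\sum_{\nu=0}^j(-1)^{j-\nu}\binom j\nu\xi(l+\nu).
\eeq
Since $E$ is the $\ell^1$-sum of its modes, it suffices to bound \eqref{xia} uniformly in $l$.

Choose $l_0\ge1$ so that $\xi$ is given by a bounded holomorphic function on $\operatorname{Re}t\ge l_0-1$. For $l<l_0$ the series converges by \eqref{dj}, because $|\xi^{[j]}(l)|\le C2^j$. For $l\ge l_0$ and $j\ge1$ we use the N\"orlund--Rice formula
$$
\frac{\xi^{[j]}(l)}{j!}=\frac1{2\pi\mathrm i}\oint\frac{\xi(t)\,dt}{(t-l)\cdots(t-l-j)}
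$$
and move the contour to the line $\operatorname{Re}t=l_0-1$. Let $b=l-l_0+1$. The first two factors of the denominator contribute an integral of at most $\pi/b$, and the product of the others has modulus at least $(b+2)\cdots(b+j)$. So $|\xi^{[j]}(l)|/j!\le C/(b)_j$. Since $(l+1)_j/(b)_j\le(l_0+1)_j/j!$, the norm of \eqref{xia} is at most $C(1-C_0|a|)^{-l_0-1}\|F\|_E$.
\end{proof}

\section{Analytic dependence of the integral equations on the interfaces}\label{sec:integral}

Fix $1=s_0<s_1<\dots<s_L$. Let $R_i$ lie in the middle third of $(s_{i-1},s_i)$. For $a\in\R^d$ and $F\in E$ put
\beq\label{Gamma}
\rho(x)=|x-a|-R_i-F(x),\qquad \Gamma=\{s_{i-1}<|x|<s_i:\ \rho(x)=0\}.
\eeq
The constants in this section depend only on $d$ and $s_0,\dots,s_L$.

\begin{prop}\label{prop:layer}
There is $\epsilon_0>0$ such that the following holds if $|a|<\epsilon_0$ and $\|F\|_E<\epsilon_0$.
\begin{itemize}
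\item[(i)] $\Gamma$ is the boundary of a strictly convex domain containing $\overline{B_{s_{i-1}}}$, and it is real analytic.
\item[(ii)] Let $u=z+w$ with $z\in I_{s_i}$ and $w\in E_0$. Outside $\Gamma$, the potential $\cS_\Gamma[\p_\nu u]$ equals an element $\cS^+u$ of $E_0$. In $B_{s_{i-1}}$ it equals, up to a constant, an element $\cS^-u$ of $I_{s_{i-1}}$.
\item[(iii)] The operators $\cS^+:I_{s_i}\oplus E_0\to E_0$ and $\cS^-:I_{s_i}\oplus E_0\to I_{s_{i-1}}$ depend analytically on $F$ in operator norm. They and their first derivatives in $F$ are uniformly bounded.
\end{itemize}
\end{prop}

\begin{proof}
Put $X=-2a\cdot\theta/\zeta+|a|^2/\zeta^2$, so that $\|X\|_s\le2|a|+|a|^2$. For $x=\zeta\theta$,
$$
|x-a|=\zeta(1+X)^{1/2},\qquad\nabla|x-a|=(\theta-a/\zeta)(1+X)^{-1/2}.
$$
These formulas and \eqref{grad} extend $\rho$, $\nabla\rho$ and $\nabla u$ holomorphically in $\zeta$ to the annulus $s_{i-1}<|\zeta|<s_i$, continuously up to its boundary. The boundary values lie in $\cA_s$ for $s=s_{i-1}$ and $s=s_i$. In both algebras,
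$$
\|\rho-(\zeta-R_i)\|_s\le C(|a|+\|F\|_E),\qquad\|(\zeta-R_i)^{-1}\|_s=|s-R_i|^{-1}.
$$
For small $\epsilon_0$, a Neumann series inverts $\rho$ in both. So
$$
Q=\rho^{-1}\,\nabla\rho\cdot\nabla u
$$
defines elements $Q^-\in\cA_{s_{i-1}}$ and $Q^+\in\cA_{s_i}$. The linear maps $u\mapsto Q^\pm$ are bounded and analytic in $F$, with uniform bounds.

By Rouch\'e's theorem, for each $\theta$ the function $\rho$ has exactly one zero $r(\theta)$ in the annulus, and it is simple. It lies in $(s_{i-1},s_i)$, since $\rho$ changes sign there. Thus $\Gamma$ is an analytic radial graph. It is $C^2$-close to a sphere when $\epsilon_0$ is small, which proves (i).

On $\Gamma$ we have $\nu\,dS=\omega_d\,r^{d-1}\nabla\rho\,d\theta/\p_r\rho$. The residue theorem therefore gives, for $k\in\mathbb Z$ and $Y\in\cY_l$,
\begin{align*}
\int_\Gamma r^kY\,\p_\nu u\,dS
&=\frac{\omega_d}{2\pi\mathrm i}\int_S\Big(\oint_{|\zeta|=s_i}-\oint_{|\zeta|=s_{i-1}}\Big)Q\,\zeta^{k+d-1}\,d\zeta\;Y\,d\theta\\
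&=\omega_d\int_S\big(Q^+_{-k-d,l}-Q^-_{-k-d,l}\big)Y\,d\theta .
\end{align*}
Also $\int_\Gamma\p_\nu u\,dS=0$. Taking $k=l$ and $k=2-d-l$ and using \eqref{Gexp}, we find the coefficients of $\cS_\Gamma[\p_\nu u]$ in $\{|x|>s_i\}$ and in $B_{s_{i-1}}$:
$$
(\cS^+u)_l=-\frac{Q^+_{-l-d,l}-Q^-_{-l-d,l}}{2l+d-2},\qquad
(\cS^-u)_l=-\frac{Q^+_{l-2,l}-Q^-_{l-2,l}}{2l+d-2},\qquad l\ge1 .
$$
The weights of these coefficients in $\cA_s$ are $s^{-d}$ and $s^{2l-2}$, respectively. Hence
$$
\|\cS^+u\|_E+\|\cS^-u\|_{I_{s_{i-1}}}\le C\big(\|Q^+\|_{s_i}+\|Q^-\|_{s_{i-1}}\big).
$$
The function $\cS^+u$ is harmonic for $|x|>1$, so by unique continuation it agrees with the potential everywhere outside $\Gamma$. This proves (ii) and (iii).
\end{proof}

Take one interface $\Gamma_i=\p\Omega_i$ of the form \eqref{Gamma} in each annulus, each with its own center and its own function $F_i$. Let $\cS_i^\pm$ be the corresponding operators, and put
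$$
\tau_i=\sigma_i/\sigma_{i+1},\qquad\kappa_i=1-1/\tau_i .
$$
Given $H\in I_{s_L}$ and a bounded operator $\cT_0:I_1\to E_0$, consider the following system for $w_0,\dots,w_L\in E_0$ and $z_i\in I_{s_{i-1}}$:
\beq\label{system}
\begin{gathered}
w_0=\cT_0\Big(H+\sum_{i'\ge1}z_{i'}\Big),\qquad w_i=\kappa_i\cS_i^+u_i,\qquad z_i=\kappa_i\cS_i^-u_i,\\
\text{where}\quad u_i=H+\sum_{i'\le i}w_{i'}+\sum_{i'>i}z_{i'},\qquad1\le i\le L.
\end{gathered}
\eeq
Note that $u_i\in I_{s_i}\oplus E_0$. The incoming field $z_i$ of the $i$-th interface, which need not lie in $I_{s_i}$, does not occur in $u_i$.

\begin{cor}\label{cor:T}
After decreasing $\epsilon_0$, the system \eqref{system} has a unique solution whenever $|\kappa_i|<\epsilon_0$ for all $i$ and $\|\cT_0\|<\epsilon_0$. The operator
$$
\cT=\cT(F,\kappa,\cT_0):I_{s_L}\to E_0,\qquad\cT H=w_0+\dots+w_L,
$$
is analytic in $(F,\kappa,\cT_0)$, where $F=(F_1,\dots,F_L)$. Its derivative in $F$ is uniformly Lipschitz in $\kappa$.

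If $\cT_0$ is the scattering operator of a core $D\Subset B_1$ in the background $\sigma_1$, then there is a solution of $\nabla\cdot\sigma\nabla u=0$ which equals $H+\cT H$ outside $\Omega_L$, and
\beq\label{recip}
\la\cT H,H'\ra=\la\cT H',H\ra,\qquad H,H'\in I_{s_L}.
\eeq
\end{cor}

\begin{proof}
The first part follows from Proposition \ref{prop:layer} and a Neumann series. For the second, put $\varphi_i=\kappa_i\p_\nu u_i$ on $\Gamma_i$ and $u=H+w_0+\sum_i\cS_{\Gamma_i}[\varphi_i]$. By the definition of $\cT_0$, $u$ extends to a solution in $\Omega_1$. Just outside $\Gamma_i$, the difference $u-u_i$ is constant. The jump relation then gives $\p_\nu u|_-=(1-\kappa_i)\p_\nu u|_+$, which is the transmission condition $\sigma_i\p_\nu u|_-=\sigma_{i+1}\p_\nu u|_+$. Finally, \eqref{recip} is Green's identity for two solutions.
\end{proof}

We also assume from now on that $\epsilon_0\le a_*$ and $\epsilon_0<(s_1-1)/3$.

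\section{The derivative for a block of concentric spheres}\label{sec:block}

Fix $n\ge1$. Let $\cP_n$ be the space of harmonic polynomials of degree at most $n$, and let $\cP=\cP_n/\R$. Let $\cX$ be the Banach space of linear maps $W:\cP\to E_0$. Let $\Xs$ be the closed subspace of those $W$ for which $\la WH,H'\ra$ is symmetric in $H,H'\in\cP$. For $|a|<1$ and $\mu\in A$, define $\cM_a\mu\in\Xs$ by
\beq\label{hub}
\la(\cM_a\mu)H,v\ra=\int_S\mu\,(H-H(a))(v-v(a))\,d\theta
\eeq
for all harmonic polynomials $v$. By Lemma \ref{lem:alg} and \eqref{iso}, $\cM_a:A\to\Xs$ is well defined and bounded. Our aim is to show that deformations of a suitable block centered at $a$ produce every $\cM_a\mu$.

A \emph{block} is a finite list of concentric spheres, with radii $R_1<R_2<\cdots$ and conductivity ratios $\tau_1,\tau_2,\ldots>0$. Let $r$ be the distance to its center. For $m\ge1$ and $Y\in\cY_m$, let $f_m(r)Y$ be the solution which equals $r^mY$ for $r<R_1$, and put $g_m=rf_m'$. The function $g_m$ is multiplied by $\tau_i$ across $R_i$, and $g_m(R_i)$ will mean the limit from inside. Both $f_m$ and $g_m$ are positive. In the layer just outside $R_i$ we have $f_m=\alpha r^m+\beta r^{2-d-m}$, with
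\beq\label{transfer}
\alpha=R_i^{-m}\,\frac{(m+d-2)f_m(R_i)+\tau_ig_m(R_i)}{2m+d-2},\qquad
\beta=R_i^{m+d-2}\,\frac{mf_m(R_i)-\tau_ig_m(R_i)}{2m+d-2}.
\eeq
Let $\alpha_m>0$ and $\beta_m$ be the coefficients outside the last sphere. The block is \emph{neutral} if $\beta_1=\dots=\beta_n=0$. In that case it is neutral to every $H\in\cP_n$, and the field inside its first sphere again belongs to $\cP_n$.

For $l\ge0$ let $J_l$ be the set of pairs $(k,p)$ with
$$
1\le k\le n,\qquad0\le p\le k,\qquad m:=l+2p-k\ge k .
$$
For $l\ge2n$ the last condition is automatic, and we denote the resulting set by $J_\infty$. To the $i$-th sphere we attach vectors $b_i(l)\in\R^{J_l}$ and $b_i(\infty)\in\R^{J_\infty}$, with entries
\beq\label{b}
\begin{aligned}
b_i^{k,p}(l)&=\Big[\tfrac12(\lambda_k+\lambda_m-\lambda_l)f_kf_m+\tau_ig_kg_m\Big](R_i),\\
b_i^{k,p}(\infty)&=R_i^{2p-k}\big[(2p-k)f_k+\tau_ig_k\big](R_i).
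\end{aligned}
\eeq
These vectors do not change when further spheres are added outside the $i$-th.

Formula \eqref{transfer} extends $f_m(R_i)$, $g_m(R_i)$ and $\alpha_m$ holomorphically to $\operatorname{Re}m>0$. Put $c_i=\prod_{i'<i}(1+\tau_{i'})/2$. As $\operatorname{Re}m\to\infty$, uniformly in $\operatorname{Im}m$, we have
$$
R_i^{-m}f_m(R_i)\to c_i,\qquad m^{-1}R_i^{-m}g_m(R_i)\to c_i,\qquad\alpha_m\to\prod_i\frac{1+\tau_i}2 .
$$
This follows from \eqref{transfer} by induction on $i$, because at $R_{i+1}$ the term with $\beta$ carries the extra factor $(R_i/R_{i+1})^{2m+d-2}$. Since $(\lambda_m-\lambda_l)/2l\to2p-k$, we obtain
\beq\label{limit}
\frac{R_i^{-l}}{l+1}\,b_i(l)\to c_i\,b_i(\infty)\qquad\text{uniformly as }\operatorname{Re}l\to\infty .
\eeq

We call the block \emph{nondegenerate} if, for every $l\in\{0,1,\dots,\infty\}$, the vectors $b_i(l)$ with $\tau_i\ne1$ span $\R^{J_l}$.

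\begin{lem}\label{lem:block}
There is an integer $L_*=L_*(d,n)$, with $L_*(d,1)=2$, with the following property. Given $L_*$ disjoint open intervals in $(0,\infty)$, there are neutral nondegenerate blocks having one radius in each interval and all $\tau_i$ arbitrarily close to $1$.
\end{lem}

\begin{proof}
\emph{The case $n=1$.} Fix $R_1<R_2$ and put $\varrho=R_1/R_2$. Neutrality means $\tau_2=f_1(R_2)/g_1(R_2)$. This is an analytic function of $\tau_1$, equal to $1$ only at $\tau_1=1$. The entries of \eqref{b} with $p=1$ are positive, which settles $l=0,1$. For $l=\infty$ the row $p=0$ is $(\tau_1-1,0)$, which settles that case.

For $2\le l<\infty$ the row $p=0$ has $m=l-1$ and equals
$$
\Big(m(\tau_1-1)R_1^l,\ \big[f_1(g_m-mf_m)\big](R_2)\Big)
=m(\tau_1-1)\Big(R_1^l,\ f_1(R_2)R_1^m\varrho^{m+d-2}\Big).
$$
Divide it by $m(\tau_1-1)$ and let $\tau_1\to1$. The two rows tend to
$$
(R_1^l,\ \varrho^{2l+d-4}R_2^l)\qquad\text{and}\qquad(2l+d)(R_1^{l+2},\ R_2^{l+2}),
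$$
which are independent since $\varrho^{2l+d-2}\ne1$. So each determinant is a nonzero analytic function of $\tau_1$, and only countably many values of $\tau_1$ are excluded.

\emph{The general case.} By an extension of a block we mean a block obtained by adding spheres outside it. We claim that, for each $l\le\infty$, every block has an extension whose vectors $b_i(l)$ span $\R^{J_l}$.

Suppose not. Passing to an extension of maximal rank, we find a block and a vector $e\ne0$ which is orthogonal to the vectors $b_i(l)$ of all its extensions. Fix $R$ larger than the radii of this block, and take any extension with radii less than $R$. Add one more sphere at $R$ and vary its ratio $\tau$. The coefficient of $\tau$ in \eqref{b} gives
\beq\label{vanish}
\sum_{k,p}e_{k,p}\,g_k(R)g_m(R)=0\quad(l<\infty),\qquad
\sum_{k,p}e_{k,p}R^{2p-k}g_k(R)=0\quad(l=\infty).
\eeq
Let $\mathcal N$ be the finite set of degrees occurring here. Let $\mathcal V$ be the real Zariski closure of the set of vectors $(f_m(R),g_m(R))_{m\in\mathcal N}$ arising from these extensions.

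Insert, just inside $R$, a layer of thickness $\eta R$ whose conductivity is $\eta/t$ or $t/\eta$ times the surrounding one, where $t>0$. As $\eta\to0$, the radial equation shows that its effect tends to the shear
$$
(f_m,g_m)\mapsto(f_m+tg_m,\ g_m)\qquad\text{or}\qquad(f_m,g_m)\mapsto(f_m,\ g_m+t\lambda_mf_m),
$$
respectively. So $\mathcal V$ is invariant under these shears for $t>0$, and hence for all real $t$. Their generators are
$$
\bigoplus_m\begin{pmatrix}0&1\\0&0\end{pmatrix}\qquad\text{and}\qquad\bigoplus_m\begin{pmatrix}0&0\\\lambda_m&0\end{pmatrix},
$$
with commutator $\bigoplus_m\operatorname{diag}(\lambda_m,-\lambda_m)$. Each bracket with this commutator multiplies the $m$-th summand of a generator by $\pm2\lambda_m$. The $\lambda_m$ are distinct and nonzero, so by Vandermonde's determinant the generated Lie algebra is $\bigoplus_m\mathfrak{sl}_2(\R)$. Thus $\mathcal V$ is invariant under $\prod_mSL_2(\R)$. Since every $(f_m,g_m)$ is nonzero, $\mathcal V$ contains an open orbit and is the whole space.

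Consequently \eqref{vanish} holds with the $g_m(R)$ replaced by independent variables. For $l<\infty$ the monomials are distinct, since $k\le m$, so $e=0$. For $l=\infty$ we get $\sum_pe_{k,p}R^{2p-k}=0$ for all $k$ and all large $R$, so again $e=0$. This contradiction proves the claim.

Apply the claim with $l=\infty$. By \eqref{limit}, the resulting block also has full rank for all large $l$. Finitely many further extensions take care of the remaining $l$. Let $L_0$ be the number of spheres obtained. For each $l\le\infty$, some maximal minor is now a nonzero real analytic function on the connected set $\{0<R_1<\dots<R_{L_0}\}\times(0,\infty)^{L_0}$. Hence almost every block with $L_0$ spheres is nondegenerate.

Finally put $L_*=L_0+n$ and use the last $n$ spheres to obtain neutrality. When all ratios equal $1$, \eqref{transfer} gives
$$
\beta_k=0,\qquad\frac{\p\beta_k}{\p\tau_i}=-\frac{kR_i^{2k+d-2}}{2k+d-2}.
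$$
For $1\le k\le n$ and $L_0<i\le L_*$ this matrix is invertible. By the implicit function theorem, whenever the first $L_0$ ratios are close to $1$, the last $n$ can be chosen close to $1$ so that the block is neutral, locally uniformly in the radii. Choosing the first $L_0$ spheres nondegenerate completes the proof.
\end{proof}

Now let a block with center $a$, $|a|<\epsilon_0$, occupy consecutive annuli of Section \ref{sec:integral}, with $|\kappa_i|<\epsilon_0$. Set $\cT_0$ and all the other $\kappa_i$ equal to zero. Let
$$
\cL:E^{L_*}\to\Xs
$$
be the derivative of $\cT|_\cP$ with respect to the functions $F_i$ of the block, at $F=0$.

\begin{prop}\label{prop:block}
If the block is nondegenerate, there is a bounded linear operator $\cR:A\to E^{L_*}$ such that $\cL\cR=\cM_a$.
\end{prop}

\begin{proof}
Normalize the conductivity outside the block to be $1$. For two positions of the interfaces, Green's identity and \eqref{recip} give
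$$
\la(\tilde\cT-\cT)H,v\ra=\int(\tilde\sigma-\sigma)\nabla\tilde u_H\cdot\nabla u_v\,dx .
$$
The normal velocity of the interface $|x-a|=R_i+tF_i(x)$ at $t=0$ is $F_i$. The one-sided gradients converge uniformly as $t\to0$, by the Schauder estimates for transmission problems. We thus obtain the usual formula for the shape derivative (compare \cite{AKLZ}):
\beq\label{shape}
\la(\cL F)H,v\ra=\sum_i(\sigma_i-\sigma_{i+1})\int_{|x-a|=R_i}F_i\;\nabla u_H|_-\cdot\nabla u_v|_+\,dS .
\eeq

Use polar coordinates centered at $a$. Both \eqref{hub} and \eqref{shape} are symmetric in $(H,v)$ and vanish on constants. It is therefore enough to compare them for $H=r^kY$ and $v=r^mY'$, where $Y\in\cY_k$, $Y'\in\cY_m$, $1\le k\le n$ and $k\le m$. Then $u_H=f_kY/\alpha_k$, $u_v=f_mY'/\alpha_m$, and
$$
(\nabla_SY\cdot\nabla_SY')_l=\tfrac12(\lambda_k+\lambda_m-\lambda_l)(YY')_l .
$$
With $l=k+m-2p$, formula \eqref{shape} becomes
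\beq\label{Lmodes}
\la(\cL F)H,v\ra=\sum_{p=0}^k\sum_i\gamma_i^{k,p}(l)\,(l+1)\int_S(F_i)^a_l\,(YY')_l\,d\theta,
\eeq
where
$$
\gamma_i^{k,p}(l)=\frac{\omega_d(\sigma_i-\sigma_{i+1})}{\alpha_k\alpha_m}\,\frac{R_i^{-l-1}}{l+1}\,b_i^{k,p}(l).
$$

On the other hand, $Hv=\sum_p|x-a|^{2p}\,r^l(YY')_l$, and each $r^l(YY')_l$ is a harmonic polynomial. For $0\le p\le n$, the function $\mu_p=|x-a|^{2p}\mu$ on the unit sphere $\{|x|=1\}$ belongs to $A$. By \eqref{iso} there is $w_p\in E_0$ with $\la w_p,h\ra=\int_S\mu_p\,(h-h(a))\,d\theta$ for all harmonic polynomials $h$. Put
$$
U_p=\xi_aw_p+\Big(\int_S\mu_p\,d\theta\Big)|x-a|^{2-d},\qquad\xi(l)=-\omega_d\frac{2l+d-2}{l+1}.
$$
By Lemma \ref{lem:mult}, $\|U_p\|_E\le C\|\mu\|_A$. Computing the pairing \eqref{pair} on a sphere centered at $a$, we get
\beq\label{Mmodes}
\la(\cM_a\mu)H,v\ra=\sum_{p=0}^k(l+1)\int_S(U_p)^a_l\,(YY')_l\,d\theta .
\eeq
In view of \eqref{Lmodes} and \eqref{Mmodes}, it remains to solve
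\beq\label{modeeq}
\sum_i\gamma_i^{k,p}(l)\,(F_i)^a_l=(U_p)^a_l,\qquad l\ge0,\quad(k,p)\in J_l .
\eeq

By nondegeneracy, each matrix $\gamma(l)$ has full row rank. By \eqref{limit}, $\gamma(l)$ is holomorphic in a right half-plane and converges uniformly, as $\operatorname{Re}l\to\infty$, to a matrix of full row rank. Choose a maximal square submatrix whose limit is invertible. Its inverse is bounded and holomorphic in a smaller half-plane, and provides a right inverse $(\xi_i^{k,p}(l))$ of $\gamma(l)$ for all large $l$. For the finitely many remaining $l$ take any right inverse, extended by zero for $(k,p)\notin J_l$. Lemma \ref{lem:mult} applies to each sequence $\xi_i^{k,p}$. Hence
$$
F_i=\sum_{(k,p)\in J_\infty}(\xi_i^{k,p})_a\,U_p
$$
defines a bounded linear map $\mu\mapsto F$, and it solves \eqref{modeeq}.
\end{proof}

\begin{rem}\label{rem:concentric}
A single center cannot suffice when $d\ge3$, even for uniform fields. Let $a=0$, let $h$ be a homogeneous harmonic polynomial in $x_1,x_2,x_3$, and put $(v_1,v_2,v_3)=(x_1,x_2,x_3)\times\nabla h$. Then $\sum_jx_jv_j=0$, so \eqref{Lmodes} gives $\sum_j\la(\cL F)x_j,v_j\ra=0$ for every $F$. These conditions do not follow from reciprocity if $\deg h\ge2$. So the range of $\cL$ has infinite codimension in $\Xs$, however many concentric spheres are used.
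\end{rem}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{sec:proof}

Let $N=\dim\cP_n$ and $L=NL_*$. For $n=1$ this gives $L=2(d+1)$. Given $s>1$, fix $1=s_0<\dots<s_L=s$, and let $\epsilon_0$ be as in Section \ref{sec:integral}. No nonzero polynomial vanishes on a ball, so we can choose $a_1,\dots,a_N\in B_{\epsilon_0}$ and $\ell_1,\dots,\ell_N\in\cP_n$ with $\ell_j(a_{j'})=\delta_{jj'}$. Note that $\sum_j\ell_j=1$.

\begin{lem}\label{lem:sum}
There are bounded linear maps $W\mapsto\mu_j(W)$ from $\Xs$ to $A$ such that
$$
W=\sum_{j=1}^N\cM_{a_j}\mu_j(W).
$$
\end{lem}

\begin{proof}
Write $M(H,v)=\la WH,v\ra$, and let $\hat v=\sum_jv(a_j)\ell_j$ be the interpolant of $v$. Define $\mu_j\in A$ by
$$
\int_S\mu_jv\,d\theta=-M(\ell_j,v)+\tfrac12M(\ell_j,\hat v)
$$
for all harmonic polynomials $v$. This is possible by \eqref{iso} and because Poisson kernels lie in $A$. Since $M$ vanishes when either argument is constant, $\sum_j\mu_j=0$ and each $\mu_j$ has mean zero. Expanding the product in \eqref{hub} therefore gives
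\begin{align*}
\sum_j\la(\cM_{a_j}\mu_j)H,v\ra
&=-\sum_jH(a_j)\int_S\mu_jv\,d\theta-\sum_jv(a_j)\int_S\mu_jH\,d\theta\\
&=M(H,v)-\tfrac12M(H,\hat v)+\tfrac12M(\hat v,H).
\end{align*}
The last two terms cancel because $W\in\Xs$.
\end{proof}

Divide the $L$ annuli into $N$ consecutive groups of $L_*$, numbered from the inside. In the $j$-th group place a neutral nondegenerate block with center $a_j$. With no core, this nest is neutral to $\cP_n$. Indeed, the outermost block passes a field in $\cP_n$ to its interior, the next block is neutral to that field, and so on. Thus
\beq\label{base}
\cT(0,\kappa,0)|_\cP=0 .
\eeq
Let $\cD:E^L\to\Xs$ be the derivative of $F\mapsto\cT(F,\kappa,0)|_\cP$ at $F=0$.

\begin{prop}\label{prop:onto}
The blocks can be chosen, with $\max_i|\kappa_i|$ arbitrarily small, so that $\cD$ has a bounded right inverse.
\end{prop}

\begin{proof}
Let $\cD_j$ be the restriction of $\cD$ to deformations of the $j$-th block. Let $\cL_j$ and $\cR_j$ be the operators of Proposition \ref{prop:block} for that block alone. Let $t=\max_i|\kappa_i|$, and let $t_j$ be the same maximum taken over the blocks inside the $j$-th, with $t_1=0$. We claim that, for small $t$,
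\beq\label{decouple}
\|\cD_jF-\cL_jF\|\le Ct\,\|\cL_jF\|+Ct_j\|F\|,
\eeq
where $C$ does not depend on the choice of the blocks.

By Corollary \ref{cor:T}, setting the $\kappa_i$ of the inner blocks equal to zero changes $\cD_jF$ by at most the second term. So assume that they vanish. Let $w$ be the sum of the $w_i$ of the $j$-th block, and let $z$ be the sum of $H$ and the $z_i$ of the outer blocks. The equations in \eqref{system} for the $j$-th block give $w=\cT_j(F)z$, where $\cT_j(F)$ is the scattering operator of that block alone and has norm at most $Ct$. The equations for the outer blocks give
$$
z=H+K_1H+K_2w,\qquad\cT H=w+K_3H+K_4w,
$$
where the operators $K_1,\dots,K_4$ do not depend on $F$ and have norm at most $Ct$. At $F=0$ all the blocks are neutral, so for $H\in\cP$ we have $w=0$ and $z=H+K_1H\in\cP$. Differentiating at $F=0$, we obtain
$$
(\cD_jF)H=(I+K_4)\big(I-\cT_j(0)K_2\big)^{-1}(\cL_jF)(H+K_1H).
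$$
This proves \eqref{decouple}.

For $W\in\Xs$ put $\cR W=(\cR_j\mu_j(W))_{j=1}^N$. By Proposition \ref{prop:block}, Lemma \ref{lem:sum} and \eqref{decouple},
$$
\|\cD\cR W-W\|\le Ct\sum_j\|\cM_{a_j}\mu_j(W)\|+C\sum_jt_j\|\cR_j\mu_j(W)\|
\le C'\Big(t+\sum_jt_j\|\cR_j\|\Big)\|W\|,
$$
where $C'$ does not depend on the blocks either. The norm $\|\cR_j\|$ may be very large, but it depends only on the $j$-th block. Using Lemma \ref{lem:block}, choose the blocks one after another, from the outermost inward, so that $C't\le1/4$ and $C't_j\|\cR_j\|\le1/(4N)$ for every $j$. Then $\|\cD\cR-I\|\le1/2$ on $\Xs$, and $\cR(\cD\cR)^{-1}$ is a right inverse of $\cD$.
\end{proof}

We fix these blocks, and with them the ratios $\tau_1,\dots,\tau_L$. All three theorems follow from the next statement, in which $\sigma_{L+1}$ may be any positive constant and $\sigma_i=\tau_i\sigma_{i+1}$.

\begin{prop}\label{prop:ift}
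There is $\epsilon_1>0$ with the following property. Let $D\Subset B_1$ be a core whose scattering operator in the background $\sigma_1$ satisfies $\|\cT_0\|<\epsilon_1$. Let $V:\cP\to I_s$ and $W:\cP\to E_0$ be linear maps such that
\beq\label{VW}
\|V-\mathrm{id}\|+\|W\|<\epsilon_1,\qquad\la WH,VH'\ra=\la WH',VH\ra\quad(H,H'\in\cP).
\eeq
Then there are $L$ nested, real analytic, strictly convex interfaces in $\{1<|x|<s\}$ for which $\cT V=W$.
\end{prop}

\begin{proof}
Let $\Pi:I_s\to\cP$ be the Taylor projection. Composing $V$ and $W$ on the right with $(\Pi V)^{-1}$, we may assume that $\Pi V=\mathrm{id}$. Let $\cX_{\rm alt}$ consist of those $W'\in\cX$ for which $\la W'H,v\ra=\alpha(H,\Pi v)$ with an antisymmetric form $\alpha$ on $\cP$. Then $\cX=\Xs\oplus\cX_{\rm alt}$. Let $\pi$ be the projection onto $\Xs$, and let $\cR_*$ be the right inverse of $\cD$. The map
$$
\Phi(y;\cT_0,V,W)=\pi\big(\cT(\cR_*y,\kappa,\cT_0)V-W\big),\qquad y\in\Xs,
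$$
is continuously differentiable near $(0;0,\mathrm{id},0)$ by Corollary \ref{cor:T}. It vanishes at that point by \eqref{base}, and its derivative in $y$ there is the identity. The implicit function theorem in Banach spaces gives a small solution $y$ of $\Phi=0$ when $\epsilon_1$ is small.

For the interfaces defined by $F=\cR_*y$, we have $\cT V-W\in\cX_{\rm alt}$. Since $\Pi V=\mathrm{id}$, its antisymmetric form is
$$
\alpha(H,H')=\la\cT VH,VH'\ra-\la WH,VH'\ra .
$$
This is symmetric by \eqref{recip} and \eqref{VW}. So $\alpha=0$ and $\cT V=W$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}}. Take $s=2$ and $\sigma_{L+1}=1$, with the $\kappa_i$ so small that $|\sigma_i-1|<\epsilon$ for all $i$. By Lemma \ref{lem:core} there is $\delta_0\in(0,1)$ such that every core in $B_{\delta_0}$ has $\|\cT_0\|<\epsilon_1$. Proposition \ref{prop:ift} with $V=\mathrm{id}$ and $W=0$ gives a coating in $B_2$ which is neutral to $\cP_n$. Since $\cP_n$ is invariant under dilations, the theorem follows with $\Lambda=2/\delta_0$. \qed

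\medskip
\noindent{\bf Proof of Theorem \ref{thm3}}. Let $x_0=0$, and let $\cH$ be the span, modulo constants, of the harmonic extensions of $h_1,\dots,h_M$. Choose $n$ so large that the Taylor projection $\Pi:\cH\to\cP$ is injective. Then enlarge $\cH$ by polynomials so that it is bijective. For $H\in\cP$ homogeneous of degree $k$, let $\tilde H\in\cH$ satisfy $\Pi\tilde H=H$, and put
\beq\label{Vdelta}
(V_\delta H)(x)=\delta^{-k}\tilde H(\delta x).
\eeq
Extend $V_\delta$ linearly. Its range consists of the dilates of the elements of $\cH$. Since $\tilde H-H=O(|x|^{n+1})$, we have $V_\delta\to\mathrm{id}$ as maps from $\cP$ to $I_s$ when $\delta\to0$, for every $s$.

Take $s=2$ and $\delta_0$ as above. Fix $\delta$ such that $\|V_\delta-\mathrm{id}\|<\epsilon_1$ and $B_{2\delta}\Subset U$. Apply Proposition \ref{prop:ift} with $V=V_\delta$ and $W=0$, and scale back. Every core in $B_{\delta\delta_0}$ then has a coating in $B_{2\delta}$ outside which each element of $\cH$ is unperturbed. In particular, the Cauchy data of these elements on $\p U$ are unchanged. \qed

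\medskip
\noindent{\bf Proof of Theorem \ref{thm2}}. We arrange the smallness required in Proposition \ref{prop:ift} by means of concentric laminates. The device is the regularized change of variables of \cite{KSVW}, approximated by isotropic layers as in \cite{GKLU}.

For a radial conductivity $\sigma$, a solution $f(r)Y$ with $Y\in\cY_l$ and its flux $q=\sigma r^{d-1}f'$ satisfy
\beq\label{ode}
f'=\sigma^{-1}r^{1-d}q,\qquad q'=\lambda_l\,\sigma\,r^{d-3}f .
\eeq
Given $0<\eta<r'<r''$, let $h$ be the affine function with $h(r')=\eta$ and $h(r'')=r''$, and put
$$
\sigma^{\rm rad}=\frac1{h'}\Big(\frac hr\Big)^{d-1},\qquad\sigma^{\rm tan}=h'\Big(\frac hr\Big)^{d-3}.
$$
Then $\sigma^{\rm tan}/\sigma^{\rm rad}=(rh'/h)^2>1$ on $[r',r'']$. Divide this interval into $\nu$ equal parts. On the two halves of each part, let $\sigma^{(\nu)}$ take the values of $\sigma^{\rm tan}\pm\sqrt{\sigma^{\rm tan}(\sigma^{\rm tan}-\sigma^{\rm rad})}$ at its midpoint. These step functions are bounded above and below, uniformly in $\nu$. Moreover, $\sigma^{(\nu)}\to\sigma^{\rm tan}$ and $1/\sigma^{(\nu)}\to1/\sigma^{\rm rad}$ weakly-$*$. In the variable $h$, the limit of \eqref{ode} is the system for conductivity $1$. We conclude:
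\begin{itemize}
\item[($*$)] For each $l$, the transfer matrix of \eqref{ode} across the laminate $\sigma^{(\nu)}$ converges, as $\nu\to\infty$, to that of the homogeneous annulus $\eta<|x|<r''$. By Gronwall's inequality for $((l+1)f,q)$, these matrices and their inverses are bounded by $e^{C(l+1)}$, uniformly in $\nu$.
\end{itemize}

After a translation and a dilation, there are radii $r_1<r_2<1<s<r_3<r_4$ with $\overline D\subset B_{r_1}$ and $B_{r_4}\Subset B$. Starting from $H_1,\dots,H_M$, define $\cH$, $n$ and $V_\delta$ as in \eqref{Vdelta}. Let $\epsilon_1$ correspond to these $n$ and $s$, and fix $\delta<1$ with $\|V_\delta-\mathrm{id}\|<\epsilon_1$.

\emph{The outer laminate.} Place $\sigma^{(\nu)}$ in $r_3<|x|<r_4$, with $\eta=\delta r_3$. Let the conductivity be $1$ outside it and $\sigma_{L+1}=\delta^{d-2}$ inside it. For $H\in\cP$, the function $(V_\delta H)(x/\delta)$ belongs to $\cH$. Continue it inward from $\{|x|>r_4\}$, mode by mode, as a solution of \eqref{ode}. Its coefficients decay faster than any exponential, because it is entire. By ($*$) the series converges, and for $0<|x|<r_3$ the solution has the form $VH+WH$, with $VH$ entire and $WH\in E_0$. By ($*$) and dominated convergence, $V\to V_\delta$ and $W\to0$ as $\nu\to\infty$. Green's identity in the laminate gives the symmetry in \eqref{VW}. We fix $\nu$ so that \eqref{VW} holds.

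\emph{The inner laminate.} The constant $\sigma_1=\tau_1\cdots\tau_L\sigma_{L+1}$ is now determined. Fill $B_{r_1}\setminus D$ with a material of conductivity $K$. Place a laminate $\sigma_1\sigma^{(\nu')}$, with parameter $\eta'$, in $r_1<|x|<r_2$. Regard all of $B_{r_2}$ as a new core, with scattering operator $\cT_0$ in the background $\sigma_1$.

For a given incoming mode, the proof of Lemma \ref{lem:core} bounds the energy in $B_{r_2}$ independently of $K$. So the nonconstant modes of the solution on $\p B_{r_1}$ tend to zero as $K\to\infty$. Each entry of $\cT_0$ therefore tends to the corresponding entry for the radial problem with $f(r_1)=0$. The operator for that problem is diagonal, and by ($*$) its $l$-th entry tends to $-(\eta')^{2l+d-2}$ as $\nu'\to\infty$. By Lemma \ref{lem:core}, choosing first $\eta'$ small, then $\nu'$ large, and then $K$ large gives $\|\cT_0\|<\epsilon_1$.

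Proposition \ref{prop:ift} now provides interfaces in $\{1<|x|<s\}$ for which $\cT V=W$. Thus, for every $H\in\cP$, the solution $VH+WH$ extends through the inner layers and the core. By construction it also extends outward through the outer laminate, and for $|x|>r_4$ it equals $(V_\delta H)(x/\delta)$. These functions exhaust $\cH$. By uniqueness in \eqref{main}, the whole structure is neutral to $\cH$, and in particular to $H_1,\dots,H_M$. \qed

\begin{thebibliography}{99}

\bibitem{AK} H. Ammari and H. Kang, \emph{Polarization and Moment Tensors}, Applied Mathematical Sciences 162, Springer, New York, 2007.

\bibitem{AKLL} H. Ammari, H. Kang, H. Lee and M. Lim, Enhancement of near cloaking using generalized polarization tensors vanishing structures. Part I: The conductivity problem, Comm. Math. Phys. 317 (2013), 253--266.

\bibitem{AKLZ} H. Ammari, H. Kang, M. Lim and H. Zribi, The generalized polarization tensors for resolved imaging. Part I: Shape reconstruction of a conductivity inclusion, Math. Comp. 81 (2012), 367--386.

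\bibitem{CHS} L. Chesnel, N. Hyv\"onen and S. Staboulis, Construction of indistinguishable conductivity perturbations for the point electrode model in electrical impedance tomography, SIAM J. Appl. Math. 75 (2015), 2093--2109.

\bibitem{DLT} Y. Deng, H. Liu and L. Tao, Exact high-order GPT cancellation in noncircular multilayers, arXiv:2609.08924.

\bibitem{EFJKLS} J. Eom, S. Fukushima, Y.-G. Ji, H. Kang, X. Li and S. Sakaguchi, Ellipsoidal characterization of neutral inclusions for imperfect bonding of high-conductivity type, arXiv:2607.19791.

\bibitem{Ey} P. Eymard, L'alg\`ebre de Fourier d'un groupe localement compact, Bull. Soc. Math. France 92 (1964), 181--236.

\bibitem{GKLU} A. Greenleaf, Y. Kurylev, M. Lassas and G. Uhlmann, Approximate quantum and acoustic cloaking, arXiv:0812.1706.

\bibitem{HS} Z. Hashin and S. Shtrikman, A variational approach to the theory of the effective magnetic permeability of multiphase materials, J. Appl. Phys. 33 (1962), 3125--3131.

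\bibitem{JM} P. Jarczyk and V. Mityushev, Neutral coated inclusions of finite conductivity, Proc. R. Soc. A 468 (2012), 954--970.

\bibitem{JKLS} Y.-G. Ji, H. Kang, X. Li and S. Sakaguchi, Neutral inclusions, weakly neutral inclusions, and an over-determined problem for confocal ellipsoids, arXiv:2001.04610.

\bibitem{KL} H. Kang and H. Lee, Coated inclusions of finite conductivity neutral to multiple fields in two-dimensional conductivity or anti-plane elasticity, European J. Appl. Math. 25 (2014), 329--338.

\bibitem{KLS} H. Kang, H. Lee and S. Sakaguchi, An over-determined boundary value problem arising from neutrally coated inclusions in three dimensions, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 1193--1208.

\bibitem{KLiS2} H. Kang, X. Li and S. Sakaguchi, Existence of coated inclusions of general shape weakly neutral to multiple fields in two dimensions, arXiv:1808.01096.

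\bibitem{KLiS3} H. Kang, X. Li and S. Sakaguchi, Polarization tensor vanishing structure of general shape: Existence for small perturbations of balls, arXiv:1911.07250.

\bibitem{KSVW} R. V. Kohn, H. Shen, M. S. Vogelius and M. I. Weinstein, Cloaking via change of variables in electric impedance tomography, Inverse Problems 24 (2008), 015016.

\bibitem{LM} M. Lim and G. W. Milton, Inclusions of general shapes having constant field inside the core and non-elliptical neutral coated inclusions with anisotropic conductivity, arXiv:1809.10373.

\bibitem{mbook} G. W. Milton, \emph{The Theory of Composites}, Cambridge University Press, 2002.

\bibitem{MS} G. W. Milton and S. K. Serkov, Neutral coated inclusions in conductivity and anti-plane elasticity, Proc. R. Soc. A 457 (2001), 1973--1997.

\bibitem{SD} F. Sun and Y. Deng, Existence and uniqueness of generalized polarization tensors vanishing structures, arXiv:2412.18809.

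\bibitem{WS} X. Wang and P. Schiavone, Neutrality of eccentrically coated elastic inclusions, Math. Mech. Complex Syst. 3 (2015), no.~2.

\end{thebibliography}

\end{document}
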